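\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\pf{\noindent{\it Proof.} \ }
\def\qed{\hfill $\square$ \medskip}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\ad{{\rm ad}}

\title{Homogeneous wave functions and a higher Bochner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, up to Darboux transformations, the polynomial sequences that are eigenfunctions of a differential operator and satisfy a linear recurrence with more than three terms. No bound is placed on either order. The two equations close into a linear differential system of finite rank, and we show that this system has no accessory parameter. For such recurrences this proves the order conjecture of Horozov, Shapiro and Tater, and it proves their classification conjecture up to Darboux transformations. Without that qualification the latter conjecture holds exactly when the order of the recurrence is prime.
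\end{abstract}

\section{Introduction}

The purpose of this article is to extend Bochner's theorem to recurrences of arbitrary length. According to that theorem \cite{boc}, the Hermite, Laguerre, Jacobi and Bessel polynomials are the only orthogonal polynomials that are eigenfunctions of a second-order differential operator. Since orthogonality amounts to a three-term recurrence, the theorem concerns a pair of eigenvalue problems, one in the variable $x$ and the other in the degree $n$. We let both have any order.

Let us first fix the terminology. We write $\partial={\rm d}/{\rm d}x$, and $\theta=x\partial$ for the {\it Euler operator}.

\begin{dfn} \rm
Monic polynomials $P_n$ of degree $n=0,1,2,\ldots$ form a {\it Bochner sequence} if there are a nonscalar operator $L=\sum_{i=0}^N\ell_i(x)\partial^i$, with $\ell_N\neq0$, and an integer $d\geq 0$ such that
\begin{align}
LP_n&=\lambda_nP_n &&(n\geq0), \label{eq:L}\\
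xP_n&=P_{n+1}+\sum_{i=0}^d b_{i,n}P_{n-i} &&(n\gg0). \label{eq:rec}
\end{align}
The least possible $d$ is the {\it depth}, and $d+1$ is the {\it order} of the recurrence. A sequence is {\it $d$-orthogonal} if (\ref{eq:rec}) holds for all $n\geq0$, with $P_{-1}=P_{-2}=\cdots=0$, and $b_{d,n}\neq0$ for all $n\geq d$.
\end{dfn}

As $L$ does not raise degrees, $\ell_i$ is a polynomial of degree at most $i$. Moreover $\lambda_n=\lambda(n)$ for a polynomial $\lambda$, whose degree $e$ satisfies $1\leq e\leq N$. We scale $L$ so that $\lambda$ is monic.

The case $d=1$ is the Bochner--Krall problem. Krall \cite{kra} treated $N=4$, Darboux transformations provide examples of higher order \cite{ghh}, and a solution for all $N$ has recently been given by Castillo and Shapiro \cite{cs}. For larger $d$ the basic examples are those of Horozov \cite{hor}. Take a monic polynomial $R$ of degree $j\geq1$ and a polynomial $Q$ of degree $q\geq1$ with $R(0)=Q(0)=0$, and put
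\begin{equation}\label{eq:std}
L^0=\theta+Q(G),\qquad G=x^{-1}R(\theta).
\end{equation}
The eigenpolynomials $P_n^0$ of $L^0$ form a Bochner sequence of depth $jq-1$. We call $L^0$ and $P_n^0$ {\it standard}. They are Appell polynomials if $j=1$ and hypergeometric polynomials if $q=1$. Further examples arise in the following way, where $T$ denotes the shift $n\mapsto n+1$.

\begin{dfn}\label{dfn:dar} \rm
A sequence $P_n$ is a {\it Darboux transform} of a sequence $P_n^0$ if there are an integer $k\geq0$ and difference operators $B,C\in\C(n)[T,T^{-1}]$ such that
\[
x^kP_n=BP_n^0 \quad\text{and}\quad x^kP_n^0=CP_n \qquad (n\gg0).
\]
\end{dfn}

Horozov, Shapiro and Tater asked for a description of all Bochner sequences. They call $L$ {\it irreducible} if it is not obtained by a Darboux transformation from an operator of lower order, and they made two conjectures \cite[Conjectures 1.9 and 1.10]{hst}:
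\begin{enumerate}
\item[(A)] an irreducible $L$ has the same order as the recurrence;
\item[(B)] an irreducible $L$ is standard.
\end{enumerate}
They proved (B) when both orders equal three. Anguas, Barrios Rolan\'{\i}a, Shapiro and Tater \cite{abst} later confirmed it within a special family of operators. We know of no more general result for $d\geq2$.

We show that every Bochner sequence of depth $d\geq2$ is, after a translation of $x$, a Darboux transform of a standard sequence with $jq=d+1$, and that
\[
N=e(d+1)
\]
(see Theorem~\ref{thm:main}). Conversely, every $d$-orthogonal Darboux transform of a standard sequence is a Bochner sequence (see Theorem~\ref{thm:conv}). For $d\geq2$ it follows that (A) is true and that (B) is true up to a Darboux transformation. Read literally, (B) is true if $d+1$ is prime and false otherwise (see Theorem~\ref{thm:irr}).

The method has a parallel in Tsuda's similarity reduction of the UC hierarchy \cite{tsu}. There a sequence of wave functions is required to be homogeneous and periodic. These two conditions cut an infinite linear problem down to a system of finite rank, which is then recognized by its spectral type and its number of accessory parameters. We work with wave functions that interpolate the $P_n$. Equation (\ref{eq:L}) serves as homogeneity, since $L$ is formally conjugate to $\lambda(\theta)$, and (\ref{eq:rec}) takes the place of periodicity. The resulting system has rank $d+1$. Tsuda's systems have accessory parameters and so lead to equations of Painlev\'e type. Ours turns out to have none, and this rigidity yields the classification.

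\begin{remark}\rm
Several tools are borrowed. The commutator identities go back to Duistermaat and Gr\"unbaum \cite{dg}. The analysis of weighted leading terms follows Dixmier \cite{dix}; see \cite{hm} for its use in bispectral problems. The rigidity criterion is due to Katz \cite{kat} and Bloch and Esnault \cite{be}. The construction in Theorem~\ref{thm:conv} is that of \cite{bhy, kr}. We neither treat nor use the three-term case.
\end{remark}

Section~\ref{sect:wave} introduces the wave functions and closes their equations into a system of finite rank. In Sect.~\ref{sect:lead} we determine the homogeneous leading terms of the two operators. From these we obtain in Sect.~\ref{sect:type} the spectral type of the system and its rigidity. The classification is proved in Sect.~\ref{sect:class}, and Sect.~\ref{sect:irr} deals with (A) and (B).

\section{Wave functions and a closed linear system}
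\label{sect:wave}

In this section we replace the degree $n$ by an indeterminate $\nu$. From now on we fix a Bochner sequence of depth $d\geq2$.

Write
\begin{equation}\label{eq:Lc}
L=\sum_{i\geq0}x^{-i}c_i(\theta),\qquad c_0=\lambda,
\end{equation}
a finite sum with polynomials $c_i$. The {\it wave function} is the unique formal solution
\[
\psi_\nu=x^\nu\sum_{i\geq0}k_i(\nu)x^{-i}\qquad(k_0=1,\ k_i\in\C(\nu))
\]
of $L\psi_\nu=\lambda(\nu)\psi_\nu$. Its coefficients are determined by
\[
\bigl(\lambda(\nu)-\lambda(\nu-i)\bigr)k_i=\sum_{r=1}^ic_r(\nu-i+r)\,k_{i-r}.
\]
The coefficients of $P_n$ obey the same recursion. Hence, for fixed $i$ and large $n$, the coefficient of $x^{n-i}$ in $P_n$ is $k_i(n)$.

By comparing coefficients, every element of $x^\nu\C(\nu)((x^{-1}))$ can be written uniquely as $\sum_{i\leq i_0}a_i(\nu)\psi_{\nu+i}$. We apply this to $x\psi_\nu$ and compare with (\ref{eq:rec}). With $T$ now denoting the shift of $\nu$, the result is
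\begin{equation}\label{eq:Lam}
x\psi_\nu=\Lambda\psi_\nu,\qquad \Lambda=T+\sum_{i=0}^db_i(\nu)T^{-i},
\end{equation}
where $b_i\in\C(\nu)$, $b_i(n)=b_{i,n}$ for large $n$, and $b_d\neq0$.

More generally, for $D\in\C[x,x^{-1}][\theta]$ there is a unique $D^\flat\in\C(\nu)((T^{-1}))$ with $D\psi_\nu=D^\flat\psi_\nu$. The map $\flat$ reverses products. It is injective, since the top term of $(x^ic(\theta))^\flat$ is $c(\nu)T^i$. We have $x^\flat=\Lambda$ and $L^\flat=\lambda(\nu)$, so that
\begin{equation}\label{eq:ad}
\ad_\Lambda^N(\lambda)=\pm N!\,\ell_N(\Lambda),\qquad \ad_\Lambda^{N+1}(\lambda)=0 .
\end{equation}

\begin{lemma}\label{lemma:V}
The space $V=\bigoplus_{i\in\Z}\C(\nu)\psi_{\nu+i}$ is a free $\C(\nu)[x]$-module with basis $\psi_\nu,\ldots,\psi_{\nu-d}$, and $V[1/\ell_N]$ is stable under $\partial$.
\end{lemma}

\pf
Since $b_d\neq0$, the $(m+1)(d+1)$ elements $x^a\psi_{\nu-i}$ with $0\leq a\leq m$ and $0\leq i\leq d$ span the same space as the equally many $\psi_{\nu+i}$ with $-(m+1)d\leq i\leq m$. This proves the first assertion. As $V$ is stable under $x$ and $L$, it is stable under
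$\ad_x^{N-1}(L)=\pm(N-1)!\,(N\ell_N\partial+\ell_{N-1})$.
\qed

Consequently the vector $\Psi={}^{\rm T}(\psi_\nu,\ldots,\psi_{\nu-d})$ satisfies a closed system
\begin{equation}\label{eq:sys}
\theta\Psi=A(x,\nu)\Psi
\end{equation}
with entries in $\C(\nu)[x,1/\ell_N]$. This system is compatible with (\ref{eq:Lam}), because $\Psi$ solves both. Its rank restricts the order of $L$.

\begin{lemma}\label{lemma:bound}
It holds that $N\leq e(d+1)$. If equality holds, then $\psi_\nu,\partial\psi_\nu,\ldots,\partial^d\psi_\nu$ are linearly independent over $\C(\nu,x)$.
\end{lemma}

\pf
Let $L_1\in\C(\nu,x)[\partial]$ be the monic operator of least order $r$ that kills $\psi_\nu$. Then $1\leq r\leq d+1$ and $L-\lambda(\nu)=L_2L_1$ for some $L_2$. Give $\partial$ the weight $e/N$, and give a coefficient its degree in $\nu$ as weight. Differentiation in $x$ does not raise that degree. Hence leading parts multiply as elements of the commutative ring $\C(x)[\nu^{\pm1},\xi]$, where $\xi$ stands for $\partial$.

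The leading part of $L-\lambda(\nu)$ is $\ell_N\xi^N-\nu^e$. It has degree $N$ in $\xi$ and is not divisible by $\xi$. So the leading part of $L_1$ contains both $\xi^r$ and a term free of $\xi$. The weight $re/N$ is therefore a positive integer, which gives $N\leq re\leq e(d+1)$.
\qed

\begin{example}\label{ex:std}\rm
Consider (\ref{eq:std}) with $jq\geq 3$, but allow $R(0)\neq0$. Then $L^0$ is of the form (\ref{eq:Lc}), with $e=1$ and $N=jq$. Let $\widetilde Q(z)=\int_0^zQ(s)\,{\rm d}s/s$. From $[G,\theta]=G$ and $xG=R(\theta)$ we find
\begin{gather*}
\psi^0_\nu=\exp\bigl(\widetilde Q(G)\bigr)x^\nu,\\
\exp\bigl(-\widetilde Q(G)\bigr)\,x\,\exp\bigl(\widetilde Q(G)\bigr)=R\bigl(\theta-Q(G)\bigr)G^{-1}.
\end{gather*}
The coefficients of $\psi_\nu^0$ are polynomials in $\nu$. Expand
\[
R\bigl(\theta-Q(G)\bigr)=R(\theta)+\sum_{i=1}^{jq}r_i(\theta)G^i,\qquad \deg r_i\leq j-i/q.
\]
Then (\ref{eq:Lam}) holds with $d=jq-1$ and the operator $\Lambda^0$ whose coefficients are
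\[
b_i^0(\nu)=r_{i+1}(\nu-i)\,R(\nu)R(\nu-1)\cdots R(\nu-i+1).
\]
Thus $\deg b_i^0\leq(i+1)(j-1/q)$. The terms that attain this bound add up to $T(1-c\nu^dT^{-q})^j$, where $c$ is the top coefficient of $Q$ and $\nu$, $T$ are treated as commuting. The two lemmas above apply without change. If $R(0)=0$, then $\psi_n^0=P_n^0$ for $n\geq0$.
\end{example}

\section{Homogeneous leading terms}
\label{sect:lead}

We next prove that $\Lambda$ and $L$ have the same shape as in Example~\ref{ex:std}. The following principle will be used three times: if a vector field $X$ satisfies $X^Mf=0$, then along each trajectory of $X$ the function $f$ is a polynomial in the time $t$.

For a rational number $l$, give $f(\nu)T^i$ the weight $\deg f+il$. Leading parts are Laurent polynomials in commuting variables $\nu$ and $T$. A commutator lowers the total weight by at least one and induces the Poisson bracket on leading parts. If $\sigma$ is the leading part of $\Lambda$, then $\ad_\Lambda$ induces the vector field
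\[
X=T\frac{\partial\sigma}{\partial T}\frac{\partial}{\partial\nu}-\frac{\partial\sigma}{\partial\nu}\,T\frac{\partial}{\partial T}.
\]

\begin{prop}\label{prop:Lam}
There are positive integers $j,q$ with $jq=d+1$ such that, for $l=j-1/q$, the operator $\Lambda$ has weight $l$ and leading part
\begin{equation}\label{eq:symb}
T(1-c\nu^dT^{-q})^j\qquad(c\neq0).
\end{equation}
Moreover $N=e(d+1)$ and $\deg\ell_N=N-qe$.
\end{prop}

\pf
A translation of $x$ adds a constant to $b_0$ and does not affect the statement. So we may assume $\deg b_0\geq0$. For very negative $l$, the term $b_dT^{-d}$ has larger weight than all other terms of $\Lambda$. Let $l$ be the least value at which another term has the same weight, and call this weight $h$. Then $h\geq0$ and
\[
\sigma=\nu^hg(u),\qquad u=T\nu^{-l}.
\]
Here $g$ is a Laurent polynomial with lowest power $u^{-d}$ and highest power $u^a$, where $-d<a\leq1$.

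Suppose $h=0$. The right-hand side of the first equation in (\ref{eq:ad}) has weight zero, and the left-hand side has weight at most $e-N$. So $N=e$, and $\ell_N$ is monic of degree $N$. Since $Xu=0$ and $X\nu=ug'(u)$, the leading parts give $(ug')^N=\pm\ell_N(g)$. Letting $u\to0$ we get $d^N=1$, contrary to $d\geq2$. Hence $h>0$.

By (\ref{eq:ad}) we have $X^{N+1}\nu^e=0$. We parametrize the trajectory $\sigma=1$ by $u$, which runs over the universal cover of $\{u\in\C^\times: g(u)\neq0\}$. On this trajectory
\begin{equation}\label{eq:traj}
\nu=g(u)^{-1/h},\qquad \frac{{\rm d}\nu}{{\rm d}t}=\frac{ug'(u)}{g(u)},\qquad {\rm d}t=-\frac{\nu\,{\rm d}u}{hu},
\end{equation}
and $\nu^e=\Phi(t)$ for a polynomial $\Phi$ of some degree $N'$ with $1\leq N'\leq N$.

Let $u$ tend to a root of $g$ of multiplicity $m$; there is one, since $g$ is not a monomial. Then $\nu\to\infty$, so $t$ must grow like $\nu^{e/N'}$. By (\ref{eq:traj}) this requires $m>h$ and
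\begin{equation}\label{eq:mult}
e/N'=1-h/m .
\end{equation}
Thus $N'>e$, and all roots of $g$ have a common multiplicity $j$. Next let $u\to\infty$. If $a<0$, then $\nu\to\infty$ and $t\sim\nu/a$, which contradicts $N'>e$. If $a=0$, then $\nu$ stays bounded while $t\to\infty$, which is impossible. Therefore $a=1$ and $h=l$. If $q$ is the number of distinct roots of $g$, then $jq=d+1$.

Both $\nu$ and $t$ are algebraic functions of $u$, and $t$ takes every value on their compact Riemann surface. Above a zero $t_0$ of $\Phi$ we have $\nu=0$, and hence $u=\infty$ or $u=0$. By (\ref{eq:traj}), $\nu/(t-t_0)$ tends there to $1$ or to $-d$. So every zero of $\Phi$ has multiplicity $e$. It follows that $\nu=\phi(t)$, where $\phi$ is a polynomial of degree $N'/e>1$ with simple zeros, at each of which $\phi'\in\{1,-d\}$.

The residues of ${\rm d}t/\phi$ add up to zero. Hence the zeros with $\phi'=-d$ are $d$ times as many as those with $\phi'=1$, and $d+1$ divides $N'/e$. Together with Lemma~\ref{lemma:bound} this gives
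\[
N'=N=e(d+1),
\]
and (\ref{eq:mult}) becomes $l=j-1/q$.

The term $b_iT^{-i}$ can contribute to $\sigma$ only if $(i+1)l$ is an integer, that is, only if $q$ divides $i+1$. So $u^dg(u)$ is a monic polynomial of degree $j$ in $u^q$. It has exactly $q$ distinct roots, all nonzero, and therefore equals $(u^q-c)^j$. This is (\ref{eq:symb}).

Finally $X^N\nu^e\neq0$, because $N'=N$. Comparing weights in (\ref{eq:ad}) we obtain $e+N(l-1)=l\deg\ell_N$, which is $\deg\ell_N=N-qe$.
\qed

To study $L$ we need an identity in the opposite direction to (\ref{eq:ad}). Give weights to $x$ and $\partial$ whose sum $\kappa$ is positive. A commutator then lowers the total weight by at least $\kappa$.

\begin{lemma}\label{lemma:flow}
Suppose that $L$ has weight $p>e\kappa$ and leading part $f(x,\xi)$. Then $x$ is a polynomial in $t$ along each trajectory of $X_f=f_\xi\,\partial/\partial x-f_x\,\partial/\partial\xi$.
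\end{lemma}

\pf
Put $M=(d+2)e$ and
\[
F(s,s')=\prod_{i=-1}^d\ \prod_{\lambda(\mu)=s'}\bigl(s-\lambda(\mu-i)\bigr)=\sum_{r=0}^MF_r(s')(s-s')^{M-r}.
\]
Since $\lambda(\mu-i)-\lambda(\mu)=O(\mu^{e-1})$, the $F_r$ are polynomials of degree at most $r(1-1/e)$, and $F_0=1$. By (\ref{eq:Lam}) we have $F(L,\lambda(\nu))\,x\psi_\nu=0$. As $\flat$ is injective, this means
\[
\sum_{r=0}^M\ad_L^{M-r}(x)\,F_r(L)=0 .
\]
The $r$th term has weight at most ${\rm wt}(x)+M(p-\kappa)-r(p/e-\kappa)$. The part of weight ${\rm wt}(x)+M(p-\kappa)$ is thus $X_f^Mx=0$.
\qed

\begin{prop}\label{prop:L}
After a translation of $x$ we have
\begin{equation}\label{eq:shape}
L=\sum_{i=0}^{qe}x^{-i}c_i(\theta),\qquad \deg c_i\leq e+il,
\end{equation}
with equality for $i=0$ and $i=qe$. In particular, $\ell_N$ is a constant multiple of $x^{N-qe}$.
\end{prop}

\pf
First apply Lemma~\ref{lemma:flow} with ${\rm wt}(x)=0$ and ${\rm wt}(\partial)=1$. On the level $\ell_N\xi^N=1$ we have ${\rm d}x/{\rm d}t=N\ell_N^{1/N}$. Let $x_0$ be a zero of $\ell_N$ of order $m$; note that $m<N$. Near $x_0$, the difference $t-t_0$ behaves like $(x-x_0)^{1-m/N}$. Hence $(1-m/N)^{-1}$ is an integer, and $m\geq N/2$. Since $\deg\ell_N<N$, there is at most one zero. We move it to the origin, so that $\ell_N$ is a multiple of $x^{N-qe}$.

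Suppose next that $c_i\neq0$ for some $i>qe$. Then $L$ contains a monomial $x^a\partial^r$ with $r<N$ and $r-a>qe$. Put ${\rm wt}(x)=-1$ and ${\rm w}{\rm t}(\partial)=k$, where $k$ is the largest number for which another monomial of $L$ has the same weight as $x^{N-qe}\partial^N$. Then $k>1$, and $L$ has weight $p=(k-1)N+qe$. Lemma~\ref{lemma:flow} applies with $\kappa=k-1$ and
\[
f=x^{-p}W(\eta),\qquad \eta=x^k\xi .
\]
The polynomial $W$ has degree $N$ and is not a monomial. Its exponents are congruent modulo the denominator $s$ of $k$. Also $W(0)=0$, because $\ell_0$ is constant. Thus $W$ has at least $s+1$ distinct roots.

On the level $f=1$ we have $x=W(\eta)^{1/p}$ and ${\rm d}\eta/{\rm d}t=px^{k-1}$. Near a root $\eta_0$ of multiplicity $m$, the functions $x$ and $t-t_0$ behave like
\[
(\eta-\eta_0)^{m/p}\quad\text{and}\quad(\eta-\eta_0)^{1-(k-1)m/p},
\]
and both exponents are positive. As $x$ is a polynomial in $t$, the first exponent is not smaller than the second. This says $m\geq p/k$. Using $s(k-1)\geq1$, we reach the contradiction
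\[
N\geq\frac{(s+1)p}{k}>\frac{(s+1)(k-1)}{k}N\geq N .
\]
So $c_i=0$ for $i>qe$, and $\deg c_{qe}=N=e+qel$.

It remains to bound the other degrees. We return to the weights of Proposition~\ref{prop:Lam} and write $\theta^\flat=\nu+\sum_{i\geq1}\vartheta_i(\nu)T^{-i}$. The coefficient of $T^{1-i}$ in $[\Lambda,\theta^\flat]=\Lambda$ expresses $\vartheta_i(\nu+1)-\vartheta_i(\nu)$ through $\Lambda$ and the preceding terms of $\theta^\flat$. By induction this difference has degree at most $il$, so that $\deg\vartheta_i\leq1+il$. Hence all terms of $\theta^\flat$ have weight at most $1$, while those of $\Lambda^{-1}$ have weight at most $-l$.

It follows that $(x^{-i}c_i(\theta))^\flat$ starts with $c_i(\nu)T^{-i}$ and has no term of larger weight. The coefficient of $T^{-i}$ in $L^\flat=\lambda(\nu)$ vanishes for $i\geq1$. Induction on $i$ now gives $\deg c_i\leq e+il$.
\qed

\section{Spectral type and rigidity}
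\label{sect:type}

This section describes the singularities of (\ref{eq:sys}). We use only the conclusions of Propositions~\ref{prop:Lam} and \ref{prop:L}, so the results apply also to Example~\ref{ex:std} with any $R$. For the formal theory of linear differential equations we refer to \cite[Chapter 3]{ps}.

Let $K$ be an algebraic closure of $\C(\nu)$, which we take as the field of constants. The entries of $A$ lie in $\C(\nu)[x,x^{-1}]$, so $0$ and $\infty$ are the only singular points. By Lemma~\ref{lemma:bound}, the system is equivalent to a scalar equation $L_1y=0$ with $L_1$ a right factor of $L-\lambda(\nu)$.

\begin{lemma}\label{lemma:zero}
The origin is a regular singularity. There is a complex $j\times j$ matrix $E$ such that, at the origin, {\rm(\ref{eq:sys})} is formally equivalent to the direct sum of $q$ copies of $\theta y=Ey$.
\end{lemma}

\pf
By (\ref{eq:shape}), the operator $L-\lambda(\nu)$ is Fuchsian at the origin, with indicial polynomial $c_{qe}$. Hence (\ref{eq:sys}) is regular singular there, and its exponents lie in $\C$. The formal type of such a system is described by a complex Jordan matrix with eigenvalues taken modulo $\Z$. It is unchanged by extensions of the field of constants. We shall compute it over ${\mathbb F}=\C((\nu^{-1/q}))$.

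Put ${\cal O}=\C[x]((\nu^{-1/q}))\subset{\mathbb F}[[x]]$ and
\[
Y(\nu)={}^{\rm T}\bigl(\psi_\nu,\ \nu^l\psi_{\nu-1},\ \ldots,\ \nu^{dl}\psi_{\nu-d}\bigr),
\]
a basis of ${\cal O}\otimes V$. By Proposition~\ref{prop:Lam}, the recurrence takes the form
\[
Y(\nu+1)=\nu^lU(\nu)Y(\nu),\qquad U=U_0+O(\nu^{-1/q}).
\]
Here $U$ has entries in ${\cal O}$, and $U_0$ is a constant matrix with characteristic polynomial $(u^q-c)^j$. Let $u_1,\ldots,u_q$ be its distinct eigenvalues.

A gauge transformation in ${\rm GL}_{d+1}({\cal O})$ makes $U$ block diagonal. Indeed, first bring $U_0$ to block form, with one block for each $u_a$. Then remove the off-diagonal blocks order by order in $\nu^{-1/q}$. Each step is a Sylvester equation for two blocks of $U_0$ with disjoint spectra, and so has a solution over $\C[x]$. We obtain vectors $Y_1,\ldots,Y_q$ of length $j$ with
\[
Y_a(\nu+1)=\nu^lU_a(\nu)Y_a(\nu),
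\]
where the constant term of $U_a$ has the single eigenvalue $u_a$.

Write $\theta Y_a=\sum_bA_{ab}Y_b$, with entries in ${\cal O}[x^{-1}]$. For $a\neq b$, compatibility with the recurrence gives
\begin{equation}\label{eq:syl}
A_{ab}(\nu+1)U_b(\nu)=U_a(\nu)A_{ab}(\nu).
\end{equation}
The leading coefficient of $A_{ab}$ with respect to $\nu$ would intertwine two matrices with disjoint spectra. Hence $A_{ab}=0$, and the differential system splits into $q$ blocks of rank $j$.

Let $\varepsilon$ be a primitive $q$th root of unity, and let $\tau$ be the automorphism $\nu^{1/q}\mapsto\varepsilon\nu^{1/q}$. It acts on ${\cal O}\otimes V$, commutes with $\theta$ and with the shift, and sends $\nu^l$ to $\varepsilon^{-1}\nu^l$. Write $\tau Y_a=\sum_bZ_{ab}Y_b$. Then $Z_{ab}$ satisfies (\ref{eq:syl}) with $\varepsilon^{-1}\tau(U_a)$ in place of $U_a$. It therefore vanishes unless $u_b=\varepsilon^{-1}u_a$. Thus $\tau$ permutes the $q$ blocks cyclically. Since it fixes $\C$, all blocks have the same formal type.
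\qed

\begin{lemma}\label{lemma:inf}
The system {\rm(\ref{eq:sys})} is irreducible over $K(x)$. At infinity it is formally the sum of a regular part of rank one with exponent $\nu$ and an irreducible part of rank $d$. The latter has solutions of the form $\exp(\varphi)x^\gamma\cdot(\text{a Laurent series in }x^{-1/d})$, where
\[
\varphi=\sum_{i=1}^qa_ix^{i/d},\qquad a_i\in\C,\quad a_q\neq0 .
\]
\end{lemma}

\pf
By (\ref{eq:shape}), the Newton polygon of $L-\lambda(\nu)$ at infinity has only the slopes $0$ and $1/l=q/d$. As $q$ and $d=jq-1$ are coprime, the irregular part of (\ref{eq:sys}) has rank divisible by $d$. The solution $\Psi$ shows that the regular part is nonzero and has $\nu$ among its exponents.

A system that is regular singular at $0$ and $\infty$ and has no other singularity has the same exponents modulo $\Z$ at both points. Since $\nu\notin\C$, no subquotient of (\ref{eq:sys}) can be regular at infinity and have the exponent $\nu$ there. In particular the irregular part is nonzero, and so has rank $d$. Having slope $q/d$, it is irreducible and of the stated form, with $a_i\in K$. If (\ref{eq:sys}) were reducible, its formal part of rank one would come from a subquotient of the kind just excluded.

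Finally, consider $\prod(z-\varphi)$, the product being over the $d$ determinations of $x^{1/d}$. It is an invariant of the system and lies in $\C(\nu)[x,z]$. The systems at $\nu$ and at $\nu+1$ are equivalent by (\ref{eq:Lam}). So this polynomial is periodic in $\nu$, and hence independent of $\nu$. Thus $a_i\in\C$.
\qed

Let $\beta_1,\ldots,\beta_j$ be the eigenvalues of $E$. We have obtained the following Riemann scheme:
\[
\begin{array}{cc}
\hline
\text{Singularity}&\text{Formal data}\\ \hline
x=0&\beta_1,\ldots,\beta_j,\ \text{each repeated $q$ times}\\
x=\infty&x^\nu,\ \text{and the $d$ determinations of }\exp(\varphi)x^\gamma\\ \hline
\end{array}
\]

To count the accessory parameters we use the following theorem \cite[Section 4]{be}; see also \cite{ari, kat}. Let ${\cal E}$ be an irreducible connection on ${\mathbb P}^1\setminus\{0,\infty\}$ over an algebraically closed field of characteristic zero. Put
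\[
{\rm rig}\,{\cal E}=\sum_{s=0,\infty}\bigl(z_s-{\rm Irr}_s({\rm End}\,{\cal E})\bigr),
\]
where $z_s$ is the dimension of the endomorphism algebra of the formal connection at $s$, and ${\rm Irr}$ is the irregularity. Then ${\rm rig}\,{\cal E}\leq2$. If equality holds, every irreducible connection with the same formal types at $0$ and $\infty$ is isomorphic to ${\cal E}$. The number of accessory parameters is $2-{\rm rig}\,{\cal E}$.

\begin{prop}\label{prop:rigid}
The system {\rm(\ref{eq:sys})} has no accessory parameter. Up to equivalence over $K(x)$, it is determined by $j$, $q$, $\varphi$ and the classes of $\beta_1,\ldots,\beta_j$ modulo $\Z$.
\end{prop}

\pf
At infinity there are two nonisomorphic irreducible summands, so $z_\infty=2$. The $d+1$ exponential factors are $0$ and the determinations of $\varphi$. Any two of them differ in order $x^{q/d}$, because $q$ and $d$ are coprime. Hence the irregularity of the endomorphism system is
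\[
(d+1)d\cdot\frac qd=jq^2.
\]
At the origin $z_0=q^2z$, where $z\geq j$ is the dimension of the centralizer of $\exp(2\pi\sqrt{-1}E)$. Therefore
\[
2\geq{\rm rig}=2+q^2(z-j)\geq2 .
\]
So ${\rm rig}=2$ and $z=j$. The latter says that $\exp(2\pi\sqrt{-1}E)$ has one Jordan block for each eigenvalue. The formal type at the origin is thus determined by the $\beta_i$ modulo $\Z$.

The formal type at infinity is determined by $\varphi$ and by $\gamma$ modulo $\frac1d\Z$. The determinant of (\ref{eq:sys}) is an equation of rank one, whose exponents at $0$ and $\infty$ agree modulo $\Z$. This reads
\[
\nu+d\gamma+\frac{d-1}{2}\equiv q\sum_{i=1}^j\beta_i\pmod{\Z}
\]
and fixes $\gamma$. The theorem quoted above completes the proof.
\qed

\section{Classification of Bochner sequences}
\label{sect:class}

We now match the system of a given sequence with a standard one.

\begin{lemma}\label{lemma:match}
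Let $R=\prod_{i=1}^j(\theta-\beta_i)$, with any choice of representatives of the $\beta_i$ modulo $\Z$. There are a polynomial $Q$ of degree $q$ with $Q(0)=0$, an integer $k\geq0$ and operators $B,C\in\C(\nu)[T,T^{-1}]$ such that the wave function of Example~{\rm\ref{ex:std}} satisfies
\begin{equation}\label{eq:dar}
x^k\psi_\nu=B\psi^0_\nu\quad\text{and}\quad x^k\psi_\nu^0=C\psi_\nu .
\end{equation}
\end{lemma}

\pf
Put $\eta=\theta(\varphi)$ and $z=\eta^j/x$. The leading term of $z$ is a nonzero multiple of $x^{1/d}$, so we may expand $\eta$ in descending powers of $z$. Define $Q$ by
\[
-\eta=Q(z)+O(1),\qquad Q(0)=0.
\]
It has degree $q$. Consider
\[
\exp(-\varphi)\,(L^0-\nu)\exp(\varphi)=\theta+\eta-\nu+Q\bigl(x^{-1}R(\theta+\eta)\bigr)
\]
as a polynomial in $\theta$, and let $x\to\infty$. Its constant coefficient is $\eta+Q(z)+O(1)=O(1)$. The coefficient of $\theta$ tends to $1-jq\neq0$, and the higher coefficients tend to zero. So this operator has a regular formal solution, which means that $\varphi$ is an exponential factor of $L^0-\nu$.

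The operator $L^0-\nu$ has order $d+1$, and is therefore equivalent to the system (\ref{eq:sys}) of Example~\ref{ex:std}. Its indicial polynomial at the origin is a multiple of $R(\theta)R(\theta-1)\cdots R(\theta-q+1)$. Its exponents modulo $\Z$ are thus the $\beta_i$, each repeated $q$ times.

By Proposition~\ref{prop:rigid}, the two systems are related by a gauge transformation $H\in{\rm GL}_{d+1}(K(x))$. Both $H$ and $H^{-1}$ solve linear systems with no singularity in $K^\times$, so their entries lie in $K[x,x^{-1}]$. By Lemma~\ref{lemma:inf}, the solutions of (\ref{eq:sys}) with entries in $x^\nu K((x^{-1}))$ form a one-dimensional space. After rescaling $H$ we thus have $\Psi=H\Psi^0$.

For large $k$, it follows that $x^k\psi_\nu$ is a finite linear combination of the $\psi^0_{\nu+i}$, and that $x^k\psi_\nu^0$ is one of the $\psi_{\nu+i}$. The coefficients lie in $\C(\nu)$, as one sees by comparing powers of $x$.
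\qed

Specializing $\nu$ to large integers, we obtain our main result.

\begin{thm}\label{thm:main}
Let $P_n$ be a Bochner sequence of depth $d\geq2$, with an operator $L$ of order $N$ whose eigenvalues have degree $e$ in $n$. Then $N=e(d+1)$. After a translation of $x$, the sequence $P_n$ is a Darboux transform of a standard sequence $P_n^0$ with $jq=d+1$.
\end{thm}

\pf
The formula for $N$ is part of Proposition~\ref{prop:Lam}. The coefficients of $\psi_\nu^0$ are polynomials in $\nu$. By (\ref{eq:dar}), all coefficients of $\psi_\nu$ are therefore regular at $\nu=n$ once $n$ is large. We claim that $\psi_n=P_n$ for large $n$.

The difference $\rho_n=\psi_n-P_n$ satisfies $L\rho_n=\lambda(n)\rho_n$. If it is nonzero, its degree $m$ in $x$ satisfies $m<n$ and $\lambda(m)=\lambda(n)$. For large $n$ this forces $m\leq-n+O(1)$. Since $d\geq2$, the quantity
\[
\delta_n=\deg\rho_n+n/d
\]
tends to $-\infty$. On the other hand, $\rho_n$ satisfies (\ref{eq:rec}), and $b_d(n)\neq0$ for large $n$. Solving the recurrence for its last term, we find
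\[
\delta_n\leq\max(\delta_{n+1},\ldots,\delta_{n+d+1})
\]
for large $n$. Hence $\delta_n=-\infty$ for large $n$, which proves the claim.

The first equation in (\ref{eq:dar}) now reads
\[
x^kP_n=\psi^0_{n+k}+\sum_{i<k}B_i(n)\psi^0_{n+i}.
\]
Apply the product of the operators $L^0-n-i$ over the finitely many $i<k$ that occur. We see that $\psi^0_{n+k}$ is a Laurent polynomial. Its lowest exponent is a root of $R(\theta)\cdots R(\theta-q+1)$, so one of the $\beta_i$ is an integer. We may therefore choose the representatives in Lemma~\ref{lemma:match} so that $R(0)=0$. Then $\psi_n^0=P_n^0$, and (\ref{eq:dar}) at $\nu=n$ is the assertion.
\qed

For $d$-orthogonal sequences this necessary condition is also sufficient.

\begin{thm}\label{thm:conv}
A $d$-orthogonal sequence with $d\geq2$ is a Bochner sequence if and only if, after a translation of $x$, it is a Darboux transform of a standard sequence.
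\end{thm}

\pf
Only sufficiency remains. Let $k,B,C$ be as in Definition~\ref{dfn:dar}, and put $\psi_\nu=x^{-k}B\psi_\nu^0$. Then $\psi_n=P_n$ for large $n$, so (\ref{eq:Lam}) holds for some $\Lambda$ of depth $d$. Moreover
\begin{equation}\label{eq:fact}
CB=(\Lambda^0)^{2k},\qquad BC=\Lambda^{2k}.
\end{equation}
We may assume $k\geq1$. The lowest powers of $T$ in (\ref{eq:fact}) then show that $\Lambda^0$ also has depth $d$.

Let ${\cal A}$ be the algebra generated by $\nu$ and $\Lambda^0$. Under the map $\flat$ attached to $\psi_\nu^0$, it is the image of the algebra generated by $L^0$ and $x$. It contains the eigencomponents of $\Lambda^0$ under $\ad_\nu$. In particular it contains $T$ and $b_d^0T^{-d}$, and hence $b_d^0T^{-1}$. So there is a nonconstant polynomial $w(\nu)$ with $wB\in{\cal A}$ and $Cw\in{\cal A}$.

Choose differential operators $D_1,D_2$ with $D_1^\flat=wB$ and $D_2^\flat=Cw$. By (\ref{eq:fact}),
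\[
(D_2x^{-2k}D_1)^\flat=wB(\Lambda^0)^{-2k}Cw=w^2 .
\]
Since $\psi_\nu=w^{-1}x^{-k}D_1\psi_\nu^0$, the operator $L=x^{-k}D_1D_2x^{-k}$ satisfies $L\psi_\nu=w(\nu)^2\psi_\nu$.

It remains to reach the small degrees. Let $m\geq d$. Suppose that, at each of $\nu=m-d+1,\ldots,m+1$, the series $\psi_\nu$ is regular with value $P_\nu$. The functions $b_0,\ldots,b_d$ are successive leading coefficients in the expansion of $x\psi_\nu-\psi_{\nu+1}$. They are therefore regular at $m$, with values $b_{i,m}$. Since $b_{d,m}\neq0$, equation (\ref{eq:Lam}) shows that $\psi_\nu$ is regular at $\nu=m-d$ with value $P_{m-d}$. By descending induction, $LP_n=w(n)^2P_n$ for all $n\geq0$.
\qed

\begin{remark}\rm
Definition~\ref{dfn:dar} is the notion of Darboux transformation used in \cite{bhy}, and we read (A) and (B) with this notion. Such a transformation is a composite of elementary steps, each of which exchanges two factors of the difference operator. To see this, let $V^0$ be the module of Lemma~\ref{lemma:V} for $\psi^0_\nu$, and put
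\[
W_i=x^kV+x^iV^0\qquad(0\leq i\leq2k).
\]
These modules lead from $V^0$ to $x^kV$, and $xW_i\subset W_{i+1}\subset W_i$. Each is a left ideal of $V^0\simeq\C(\nu)[T,T^{-1}]$, and so has a single generator. The two inclusions factor the difference operators attached to consecutive generators as $C_iB_i$ and $B_iC_i$. The one-step example described in \cite{hst} has triangular factors; we impose no such restriction.
\end{remark}

\section{Irreducible operators}
\label{sect:irr}

Finally we return to the conjectures (A) and (B). Here an operator is regarded as standard if it takes the form (\ref{eq:std}) after affine changes of $x$ and of $L$.

\begin{thm}\label{thm:irr}
Let $d\geq2$.
\begin{enumerate}
\item The operator $L$ of a Bochner sequence of depth $d$ is irreducible if and only if $N=d+1$. In that case it is a Darboux transform of a standard operator of the same order.
\item If $d+1$ is prime, every such irreducible operator is standard.
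\item If $d+1$ is composite, there is such an irreducible operator which is not standard.
\end{enumerate}
\end{thm}

\pf
By (\ref{eq:fact}), a Darboux transformation preserves the depth. By Theorem~\ref{thm:main}, every operator related to $L$ in this way has order divisible by $d+1$, and there is a standard one of order exactly $d+1$. This proves the first assertion.

Let $d+1$ be prime and $L$ irreducible. Then $e=1$, and either $q=1$ or $j=1$. Since $L$ preserves $\C[x]$, the polynomial $c_i$ in (\ref{eq:shape}) vanishes at $0,1,\ldots,i-1$. If $q=1$, then $L=\theta+x^{-1}c_1(\theta)$ up to an additive constant, and this is standard. If $j=1$, then $\deg c_i\leq1+i-i/q<i+1$ for $i\geq1$. So $x^{-i}c_i(\theta)$ is a multiple of $\partial^i$, and $L$ is again standard.

Now let $d+1=jq$ with $j,q\geq2$. In Example~\ref{ex:std} take
\[
R(\theta)=(\theta+1)(\theta-1)^{j-1},\qquad L=\theta+G^q .
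\]
Although $R(0)\neq0$, the polynomial $c_q=R(\theta)\cdots R(\theta-q+1)$ vanishes at $0,\ldots,q-1$. Hence $G^q$ preserves $\C[x]$. The polynomials $\exp(G^q/q)x^n$ form a Bochner sequence of depth $d$, and $L$ is irreducible by the first assertion.

Suppose that $L$ were standard, with $\widetilde R$ in place of $R$. The leading coefficient $x^{(j-1)q}$ fixes the origin as well as $j$ and $q$. So $c_q=\widetilde R(\theta)\cdots\widetilde R(\theta-q+1)$. The rational function $\widetilde R/R$ then has period $q$, and thus equals $1$. This contradicts $\widetilde R(0)=0$.
\qed

\begin{example}[Case $d=3$]\rm
For $j=q=2$ the last construction gives
\[
L=x^2\partial^4+4x\partial^3+x\partial .
\]
Its eigenpolynomials begin with $1$, $x$, $x^2$, $x^3+12x$ and $x^4+60x^2$. For all $n\geq0$ they satisfy
\begin{align*}
xP_n=P_{n+1}&-2n(n^2-1)P_{n-1}\\
&+(n+1)n(n-1)^2(n-2)(n-3)P_{n-3}.
\end{align*}
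This operator is absent from the conjectural list of irreducible operators of order four in \cite{hst}. The sequence is not $3$-orthogonal, since $b_{3,3}=0$; the problem posed there makes no such requirement.
\end{example}

\small
\begin{thebibliography}{99}

\bibitem{abst}
Anguas, L.M., Barrios Rolan\'{\i}a, D., Shapiro, B., Tater, M.:
Finite-term recurrences in a generalized Bochner--Krall family.
arXiv:2608.21802

\bibitem{ari}
Arinkin, D.:
Rigid irreducible connections on ${\mathbb P}^1$.
Compos. Math. {\bf 146}, 1323--1338 (2010)

\bibitem{bhy}
Bakalov, B., Horozov, E., Yakimov, M.:
General methods for constructing bispectral operators.
Phys. Lett. A {\bf 222}, 59--66 (1996)

\bibitem{be}
Bloch, S., Esnault, H.:
Local Fourier transforms and rigidity for ${\cal D}$-modules.
Asian J. Math. {\bf 8}, 587--606 (2004)

\bibitem{boc}
Bochner, S.:
\"Uber Sturm--Liouvillesche Polynomsysteme.
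Math. Z. {\bf 29}, 730--736 (1929)

\bibitem{cs}
Castillo, K., Shapiro, B.:
The solution of the Bochner--Krall problem.
arXiv:2611.11742

\bibitem{dix}
Dixmier, J.:
Sur les alg\`ebres de Weyl.
Bull. Soc. Math. France {\bf 96}, 209--242 (1968)

\bibitem{dg}
Duistermaat, J.J., Gr\"unbaum, F.A.:
Differential equations in the spectral parameter.
Comm. Math. Phys. {\bf 103}, 177--240 (1986)

\bibitem{ghh}
Gr\"unbaum, F.A., Haine, L., Horozov, E.:
Some functions that generalize the Krall--Laguerre polynomials.
J. Comput. Appl. Math. {\bf 106}, 271--297 (1999)

\bibitem{hor}
Horozov, E.:
$d$-orthogonal analogs of classical orthogonal polynomials.
SIGMA {\bf 14}, 063 (2018)

\bibitem{hm}
Horozov, E., Milanov, T.:
Fuchsian bispectral operators.
Bull. Sci. Math. {\bf 126}, 161--192 (2002)

\bibitem{hst}
Horozov, E., Shapiro, B., Tater, M.:
In search of a higher Bochner theorem.
arXiv:1807.01558

\bibitem{kr}
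Kasman, A., Rothstein, M.:
Bispectral Darboux transformations: the generalized Airy case.
Physica D {\bf 102}, 159--176 (1997)

\bibitem{kat}
Katz, N.M.:
Rigid Local Systems.
Princeton University Press (1996)

\bibitem{kra}
Krall, H.L.:
On orthogonal polynomials satisfying a certain fourth order differential equation.
Pennsylvania State College Studies, No.~6 (1940)

\bibitem{ps}
van der Put, M., Singer, M.F.:
Galois Theory of Linear Differential Equations.
Springer (2003)

\bibitem{tsu}
Tsuda, T.:
UC hierarchy and monodromy preserving deformation.
J. reine angew. Math. {\bf 690}, 1--34 (2014)

\end{thebibliography}

\end{document}
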